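\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\fs}{{\mathfrak S}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\col}{{\rm col}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remarks}

\begin{document}

\title[The splitting formula for Schubert polynomials]{A Short Proof of the Splitting Formula for Schubert Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formula of Buch, Kresch, Tamvakis, and Yong expands a Schubert polynomial in products of Schur polynomials, the coefficients being counted by sequences of tableaux. We derive it from the rc-graph formula by a single cancellation. When the sum over rc-graphs is antisymmetrized, those rc-graphs whose rows are not the columns of tableaux fall into classes, each of which contributes zero. The proof uses no insertion algorithm, no crystal operators, and no Schur expansion of Stanley symmetric functions.
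\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials of Lascoux and Sch\"utzenberger \cite{ls} represent the Schubert classes in the cohomology of the flag variety. Those which come from a partial flag variety are symmetric in each of several blocks of variables, so they can be expanded in products of Schur polynomials, with one factor for each block. Buch, Kresch, Tamvakis, and Yong \cite[Corollary 3]{bkty} found a tableau rule for the coefficients. Lenart gave a combinatorial proof of this {\em splitting formula} in \cite[Section 5]{len}, as an application of his operations on rc-graphs. The purpose of this paper is to give a simpler proof.

Let us fix notation. We write permutations $w=w_1\ldots w_n$ in one-line notation, $l(w)$ for the length, and $s_i$ for the transposition of $i$ and $i+1$. A {\em descent} of $w$ is an index $i$ with $w_i>w_{i+1}$. Permutations act on polynomials by permuting the variables, and $\partial_i:=(1-s_i)/(x_i-x_{i+1})$. The Schubert polynomials for $S_n$ are determined by
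\begin{equation}\label{def}
\fs_{n\ldots 21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\,,\qquad \fs_{ws_i}=\partial_i\fs_w\quad\mbox{if $i$ is a descent of $w$}\,.
\end{equation}
Every polynomial in the image of $\partial_r$ is fixed by $s_r$. Hence
\begin{equation}\label{sym}
\fs_w\mbox{ is symmetric in $x_r$ and $x_{r+1}$ unless $r$ is a descent of $w$}\,.
\end{equation}

The earlier proofs of the splitting formula known to us follow one of two routes. The first splits $\fs_w$ into products of Stanley symmetric functions, and then expands each factor by the tableau rule of Edelman and Greene \cite{eg} and Fomin and Greene \cite{fg}. The splitting is obtained from quiver formulas in \cite{bkty}, and more briefly from the nilCoxeter algebra by Tamvakis \cite[\S 1.4]{tam1}, \cite[\S 1.3]{tam2}. Most of the work lies in the rule being quoted. Its proofs use either Edelman--Greene insertion, or a Jacobi--Trudi identity and a Cauchy identity for noncommutative Schur functions (see also \cite{bf}). The second route, taken in \cite{len}, applies Edelman--Greene insertion to each block of rows of an rc-graph, and proves surjectivity with crystal operators; these are studied through jeu de taquin and the plactification map. Ross and Yong \cite{ry} consider the same kind of map, but deduce its surjectivity from the splitting formula.

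Our proof has one step in place of these. It needs only the rc-graph formula, the symmetry (\ref{sym}), and the definition of a Schur polynomial as a quotient of alternants. Two of its ideas are borrowed. The plan of antisymmetrizing, and of cancelling terms at the first place where a ballot condition fails, is that of Stembridge's proof of the Littlewood--Richardson rule \cite{ste}. Rearranging the large letters of two adjacent columns is the device which Fomin and Greene \cite{fg} use for their Jacobi--Trudi identity, in the manner of Gessel and Viennot \cite{gv}. What we add is that this cancellation can be carried out directly on rc-graphs, in all blocks at once. The letters being rearranged are too large to be affected by the row bounds of an rc-graph, and their generating function is itself a specialized Schubert polynomial, so that (\ref{sym}) provides the required symmetry.

Section 2 recalls rc-graphs and contains two short lemmas. Section 3 contains the theorem and its proof. The rc-graph formula is also the starting point of \cite{len}; we include its standard proof in an appendix, so that the whole argument can be checked from (\ref{def}).

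\section{RC-Graphs}

A word $b_1\ldots b_l$ is a {\em reduced word} for $w$ if $w=s_{b_1}\cdots s_{b_l}$ and $l=l(w)$. We use the following elementary facts freely. Letters which differ by at least $2$ commute. A factor of a reduced word is reduced, and can be replaced by any other reduced word for the same permutation. The last letter of a reduced word for $w$ is a descent of $w$. A reduced word has all its letters greater than $t$ if and only if its permutation fixes $1,\ldots,t$.

By a {\em decreasing} word we mean a strictly decreasing one, possibly empty. We write $|A|$ for the number of letters of a word $A$. An {\em rc-graph} for $w$ is a sequence $R=(R_1,R_2,\ldots)$ of decreasing words, called its {\em rows}, such that
\begin{itemize}
\item the concatenation $R_1R_2\ldots$ is a reduced word for $w$;
\item every letter of $R_i$ is at least $i$.
\end{itemize}
In the line diagrams of \cite{bb,len}, the letter $b$ of $R_i$ is the cross in position $(i,b-i+1)$. Let $\cR(w)$ be the set of rc-graphs for $w$, and let $x^R:=\prod_i x_i^{|R_i|}$. The rc-graph formula \cite{bjs,fs,fk} states that
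\begin{equation}\label{rc}
\fs_w=\sum_{R\in\cR(w)}x^R\,.
\end{equation}

Let $\cP(v)$ be the set of pairs $(A,B)$ of decreasing words such that $AB$ is a reduced word for $v$.

\begin{lem}\label{two}
If $v$ fixes $1$, then $\sum_{(A,B)\in\cP(v)}y^{|A|}z^{|B|}$ is symmetric in $y$ and $z$.
\end{lem}
\begin{proof}
No reduced word for $v$ contains the letter $1$. Thus the elements of $\cP(v)$ are exactly the rc-graphs for $v$ whose rows after the second are empty, and the sum is $\fs_v(y,z,0,0,\ldots)$. Since $1$ is not a descent of $v$, we can apply (\ref{sym}).
\end{proof}

We abbreviate semistandard Young tableau to SSYT; rows increase weakly to the right, and columns increase strictly downwards. The {\em column word} $\col(T)$ lists the columns of $T$ from left to right, each as a decreasing word.

\begin{lem}\label{row}
If $T$ is an SSYT and $\col(T)$ is reduced, then the first row of $T$ is strictly increasing.
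\end{lem}
\begin{proof}
Suppose that two adjacent columns have the same top entry $c$. Let $c,c+1,\ldots,e$ be the longest run of consecutive integers at the top of the right column. By semistandardness, the left column begins with the same run. With $U:=e(e-1)\ldots c$, the two columns therefore read $CU\,DU$, where the letters of $D$ are at least $e+2$. As $D$ commutes with $U$, the word $UU$ must be reduced. But its permutation rearranges $c,\ldots,e+1$ as $e,e+1,c,\ldots,e-1$, and so has only $2|U|-2$ inversions.
\end{proof}

\section{Splitting Schubert Polynomials}

Fix integers $0=a_0<a_1<\ldots<a_m$, and let $X_k:=\{x_{a_{k-1}+1},\ldots,x_{a_k}\}$. A permutation is {\em compatible} with these integers if each of its descents is one of them.

Call $r$ {\em inner} if $x_r$ and $x_{r+1}$ lie in the same block $X_k$. The $s_r$ with $r$ inner generate the group $G$ of permutations of $x_1,\ldots,x_{a_m}$ which preserve every block. Put
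\[J(f):=\sum_{\sigma\in G}{\rm sgn}(\sigma)\,\sigma f\,,\qquad \delta_i:=a_k-i\quad\mbox{for }a_{k-1}<i\le a_k\,,\qquad x^\delta:=\prod_i x_i^{\delta_i}\,.\]
If $r$ is inner, then $\delta_r=\delta_{r+1}+1$, and $J(f)=0$ for every $f$ symmetric in $x_r$ and $x_{r+1}$.

Let $\lambda=(\lambda^1,\ldots,\lambda^m)$ be a sequence of partitions. If some $\lambda^k$ has more than $|X_k|$ parts, then the Schur polynomial $s_{\lambda^k}(X_k)$ is zero. Otherwise, let $x^\lambda$ be the monomial whose exponents on $X_k$ are the parts of $\lambda^k$, in order. The definition of Schur polynomials as quotients of alternants \cite[I.(3.1)]{mac}, applied in each block, gives
\begin{equation}\label{alt}
J(x^\delta x^\lambda)=J(x^\delta)\,s_{\lambda^1}(X_1)\cdots s_{\lambda^m}(X_m)\,,\qquad J(x^\delta)\ne 0\,.
\end{equation}

\begin{thm}[\cite{bkty}]\label{main}
If $w\in S_n$ is compatible with $0=a_0<a_1<\ldots<a_m$, then
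\[\fs_w=\sum_\lambda c_\lambda\,s_{\lambda^1}(X_1)\cdots s_{\lambda^m}(X_m)\,,\]
summed over all sequences of partitions $\lambda=(\lambda^1,\ldots,\lambda^m)$. Here $c_\lambda$ is the number of sequences of SSYT $(T_1,\ldots,T_m)$ such that $T_k$ has shape conjugate to $\lambda^k$, all entries of $T_k$ are greater than $a_{k-1}$, and $\col(T_1)\ldots\col(T_m)$ is a reduced word for $w$.
\end{thm}

\begin{proof}
If $R_i$ is the last nonempty row of an rc-graph for $w$, then its last letter is a descent of $w$ and is at least $i$. So all rows after row $a_m$ are empty. By (\ref{sym}), the polynomial $\fs_w$ is $G$-invariant, and hence
\begin{equation}\label{anti}
J(x^\delta)\,\fs_w=J(x^\delta\fs_w)=\sum_{R\in\cR(w)}J(x^\delta x^R)\,.
\end{equation}
A {\em violation} of $R$ is a pair $(t,r)$, with $r$ inner, such that $R_{r+1}$ has more letters $\le t$ than $R_r$ has. Call $R$ {\em bad} if it has a violation, and {\em good} otherwise.

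\smallskip
{\em The bad rc-graphs cancel.} Let $(t,r)$ be the lexicographically first violation of a bad $R$. Since $(t-1,r)$ is not a violation, we have
\[R_r=A\,A'\,,\qquad R_{r+1}=B\,t\,B'\,,\qquad |A'|=|B'|=:p\,,\]
where the letters of $A,B$ are greater than $t$, and those of $A',B'$ are less than $t$. The words $A'$ and $B$ commute, so $R_rR_{r+1}$ and $AB\,A'tB'$ are reduced words for the same permutation. In particular, $(A,B)\in\cP(v)$ for a permutation $v$ which fixes $1,\ldots,t$.

Define the {\em class} of $R$ by letting $(A,B)$ range over all of $\cP(v)$, keeping the rest of $R$ fixed. Each member of the class is an rc-graph for $w$. Indeed, the new letters are again greater than $t$, so the rows are decreasing and the same commutation shows that their concatenation is a reduced word for $w$. The row bounds hold because $t\ge r+1$, as $t$ is a letter of $R_{r+1}$. Moreover, no letter $\le t$ has moved. So every member has the same first violation $(t,r)$, the same $v$, and therefore the same class. Thus the classes partition the bad rc-graphs.

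Since $\delta_r=\delta_{r+1}+1$, the sum of $x^\delta x^R$ over a class is
\[M\,(x_rx_{r+1})^{\delta_r+p}\sum_{(A,B)\in\cP(v)}x_r^{|A|}\,x_{r+1}^{|B|}\,,\]
where $M$ is a monomial in the other variables. By Lemma \ref{two} this is symmetric in $x_r$ and $x_{r+1}$, so $J$ annihilates it.

\smallskip
{\em The good rc-graphs are the sequences of tableaux.} There is no violation $(t,r)$ for a given inner $r$ if and only if $|R_r|\ge|R_{r+1}|$ and, for each $j\le|R_{r+1}|$, the $j$th smallest letter of $R_r$ is at most the $j$th smallest letter of $R_{r+1}$. In other words, $R$ is good if and only if, for each $k$, the rows $R_{a_{k-1}+1},\ldots,R_{a_k}$ are the successive columns of an SSYT $T_k$, the last ones possibly empty. Then $(T_1,\ldots,T_m)$ is one of the sequences in the theorem, $T_k$ has at most $|X_k|$ columns, and $x^R=x^\lambda$ for the corresponding $\lambda$.

Conversely, take a sequence as in the theorem in which each $T_k$ has at most $|X_k|$ columns. By Lemma \ref{row}, the entries in column $j$ of $T_k$ are at least $a_{k-1}+j$. So we may take this column as row $a_{k-1}+j$, and we obtain a good rc-graph for $w$. The two constructions are inverse to each other. A sequence in which some $T_k$ has more than $|X_k|$ columns contributes zero to the formula.

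\smallskip
By (\ref{alt}), the right-hand side of (\ref{anti}) is therefore $J(x^\delta)\sum_\lambda c_\lambda\,s_{\lambda^1}(X_1)\cdots s_{\lambda^m}(X_m)$. It remains to divide by $J(x^\delta)$.
\end{proof}

\begin{exa}
Let $w=1432$, $X_1=\{x_1,x_2\}$, and $X_2=\{x_3\}$. The only inner index is $1$, and $x^\delta=x_1$. There are five rc-graphs.
\[
\begin{array}{c|c|c}
(R_1,R_2,R_3) & \mbox{first violation} & x^\delta x^R\\ \hline
(32,\,3,\,\emptyset) & \mbox{none} & x_1^3x_2\\
(32,\,\emptyset,\,3) & \mbox{none} & x_1^3x_3\\
(3,\,2,\,3) & (2,1) & x_1^2x_2x_3\\
(\emptyset,\,32,\,3) & (2,1) & x_1x_2^2x_3\\
(2,\,32,\,\emptyset) & (3,1) & x_1^2x_2^2
\end{array}
\]
The third and fourth form a class, with $v=s_3$. The fifth is a class by itself, with $v$ the identity. Both class sums are symmetric in $x_1$ and $x_2$. The two good rc-graphs give
\[\fs_{1432}=s_{(2,1)}(x_1,x_2)+s_{(2)}(x_1,x_2)\,s_{(1)}(x_3)\,.\]
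\end{exa}

\begin{rem}
(1) Neither the cancellation nor the description of the good rc-graphs uses the $G$-invariance of $\fs_w$. So, for any $w$ with no descent greater than $a_m$, the right-hand side of Theorem \ref{main} equals $J(x^\delta\fs_w)/J(x^\delta)$.

(2) The rule of \cite{eg,fg}, which is an input to the first route described in Section 1, is here a consequence. Given $u\in S_q$ and $d\ge 1$, let $w$ fix $1,\ldots,d$ and send $d+i$ to $d+u_i$. Apply the theorem with $0<d<d+1<\ldots<d+q$, and set $x_i=0$ for $i>d$. The left-hand side becomes the Stanley symmetric polynomial $F_u(x_1,\ldots,x_d)$. On the right, only $T_1$ can be nonempty; subtracting $d$ from its entries gives an arbitrary SSYT whose column word is a reduced word for $u$.
\end{rem}

\section*{Appendix. The RC-Graph Formula}

The following proof of (\ref{rc}) is due to Fomin and Stanley \cite{fs} and Fomin and Kirillov \cite{fk}. The nilCoxeter algebra has a basis $\{u_w\,:\,w\in S_n\}$, with $u_vu_w=u_{vw}$ if $l(vw)=l(v)+l(w)$, and $u_vu_w=0$ otherwise. We take polynomial coefficients, and put
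\[h_i(x):=1+xu_{s_i}\,,\qquad E_i(x):=h_{n-1}(x)\cdots h_{i+1}(x)h_i(x)\,,\qquad E_n(x):=1\,.\]
Note that $h_i(x)$ commutes with $E_j(y)$ for $j\ge i+2$. Expanding both sides shows that
\[h_i(x)h_i(y-x)=h_i(y)\,,\qquad h_i(x)h_{i+1}(y)h_i(y-x)=h_{i+1}(y-x)h_i(y)h_{i+1}(x)\,.\]
We claim that
\[E_i(x)E_{i+1}(y)h_i(y-x)=E_i(y)E_{i+1}(x)\qquad\mbox{for }1\le i\le n-1\,.\]
For $i=n-1$ this is the first relation. For smaller $i$, the second relation and downward induction give
\begin{align*}
E_i(x)E_{i+1}(y)h_i(y-x)&=E_{i+1}(x)E_{i+2}(y)\,h_i(x)h_{i+1}(y)h_i(y-x)\\
&=E_{i+1}(x)E_{i+2}(y)\,h_{i+1}(y-x)h_i(y)h_{i+1}(x)\\
&=E_{i+1}(y)E_{i+2}(x)\,h_i(y)h_{i+1}(x)=E_i(y)E_{i+1}(x)\,.
\end{align*}

Now let $P:=E_1(x_1)\cdots E_n(x_n)$. The coefficient $P_w$ of $u_w$ in $P$ is the right-hand side of (\ref{rc}). By the claim, exchanging $x_i$ and $x_{i+1}$ turns $P$ into $P\,h_i(x_{i+1}-x_i)$, so $\partial_iP=Pu_{s_i}$. Hence $\partial_iP_w=P_{ws_i}$ whenever $i$ is a descent of $w$. Finally, the longest permutation has exactly one rc-graph, with rows $R_i=(n-1)(n-2)\ldots i$, and its monomial is $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. Thus the $P_w$ satisfy (\ref{def}), and $P_w=\fs_w$.

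\end{document}
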